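\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1.2in]{geometry}
\usepackage{titlesec}
\titleformat{\section}{\normalfont\large\bfseries\filcenter}{\thesection.}{1ex}{}
\titleformat{\subsection}[runin]{\normalfont\normalsize\bfseries}{\thesubsection.}{1ex}{}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}

\renewcommand{\vec}[1]{\mathbf{#1}}
\newcommand{\iprod}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\bgamma}{\bm{\gamma}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eop}{\hfill$\square$}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Generic rigidity of reflection frameworks via stresses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Malestein and Theran that
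characterizes generic minimally rigid reflection frameworks. The key observation is
that a stress and an infinitesimal motion of a generic framework combine, by an explicit
formula, into a second stress. A circuit has only one stress up to scale, and this forces
each component of it to move rigidly. The theorem then follows by counting dimensions.
\end{abstract}

\section{Introduction}
A \emph{reflection framework} is a bar-and-joint framework in the plane that has a mirror
symmetry and is required to keep it while moving. It is \emph{rigid} if, under this
requirement, it can move only as a single body. Malestein and Theran \cite{MT12,MT15}
showed that generic minimal rigidity of such frameworks is decided by counting edges in
subgraphs. Here we prove their theorem using only linear algebra and the constant rank
theorem.

\subsection{The algebraic setup and combinatorial model}
Let $\tilde G$ be a finite graph with an action of $\Z/2\Z$ that is free on vertices and
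on edges. We write the action as $i\mapsto\bar i$ and $e\mapsto\bar e$. A reflection
framework consists of $\tilde G$ and a length $\ell_e$ for each edge. A \emph{realization}
is a choice of points $\vec p_i\in\R^2$ and of a reflection $\Phi$ such that
\[
\|\vec p_i-\vec p_j\|=\ell_e \quad\text{for every edge $e=ij$},
\qquad
\vec p_{\bar i}=\Phi(\vec p_i)\quad\text{for every vertex $i$}.
\]
Realizations modulo Euclidean isometries form the \emph{configuration space}. A realization
is \emph{rigid} if it gives an isolated point of this space. It is \emph{minimally rigid}
if, in addition, deleting any one orbit of edges destroys rigidity.

The combinatorial data is recorded by the \emph{colored graph} $(G,\bgamma)$. Here $G$ is
the quotient of $\tilde G$, and $\tilde G$ is called its \emph{lift}. To define the colors,
choose a representative of each vertex orbit. An edge $e$ of $G$ has $\gamma_e=0$ if one of
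its two lifts has both ends at representatives, and $\gamma_e=1$ otherwise.

\subsection{Main Theorem}
The result we prove is Theorem 1 of \cite{MT12}.
\begin{theorem}[Malestein and Theran]\label{theo:main}
Minimal rigidity of a generic reflection framework is equivalent to its colored graph
$(G,\bgamma)$ being reflection-Laman.
\end{theorem}
Section~\ref{sec:graphs} recalls the counts that define reflection-Laman graphs.
Section~\ref{sec:generic} specifies the generic realizations, which are those outside an
explicit proper algebraic set.

\subsection{Infinitesimal rigidity and stresses}
As usual, we linearize the length equations to get a \emph{rigidity matrix}, with one row
for each edge of $G$. Its kernel consists of the symmetric \emph{infinitesimal motions}, and
the dependencies among its rows are the \emph{stresses}. A subgraph of $G$ whose rows are
minimally dependent is a \emph{circuit}. The hard direction of Theorem~\ref{theo:main} says
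that every generic circuit violates the counts. We get it from the following geometric
statement.
\begin{theorem}\label{theo:circuit}
Let $G'$ be a circuit at a generic realization. Then every symmetric infinitesimal motion of
its lift $\tilde G'$ is an infinitesimal isometry on each connected component of $\tilde G'$.
\end{theorem}
Here is the idea. An infinitesimal motion moves each bar $e$ as a rigid body, and the points
of that body lying on the mirror all have the same velocity component $\lambda_e$ along the
mirror. We show that if $(\omega_e)$ is a stress, then so is $(\lambda_e\omega_e)$. On a
circuit, $\lambda_e$ must therefore be constant. This makes bars that share a joint turn at
the same rate.

\subsection{Related work}
Theorem~\ref{theo:main} is an analogue of the theorem of Pollaczek-Geiringer and Laman
\cite{PG27,L70}. We know of three earlier routes to it. The original proof \cite{MT12,MT15}
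decomposes the graph by matroid union, builds special pairs of direction networks on certain
subgraphs, perturbs them, and assembles the pieces. Jord\'an, Kaszanitzky and Tanigawa
\cite{JKT16} generate the graphs by Henneberg-type moves and check that each move preserves
rigidity. Finally, one can exchange the reflection for a half-turn, by a theorem of Clinch,
Nixon, Schulze and Whiteley \cite{CNSW20}, and then use a result for rotations. Such results
have been obtained by Dilworth truncation \cite{T15}, following Lov\'asz and Yemini
\cite{LY82}, and by tropical geometry \cite{B22}. A short derivation of the main tool of
\cite{B22} from Lov\'asz's theorem on Dilworth truncations is given in \cite{ADT25}.
The proof below needs no induction, graph decomposition, special position or matroid theorem.

Several of our ingredients are known. The rigidity matrix is the orbit matrix of Schulze and
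Whiteley \cite{SW11}, and Proposition~\ref{prop:ar} is the argument of Asimow and Roth
\cite{AR78}. Lemma~\ref{lemma:inherit} is an infinitesimal form of Connelly's theorem
\cite{C05} that the stresses of a generic framework are stresses of every framework with the
same edge lengths; see also \cite{GHT10,G23}. Recording a planar motion by the angular
velocities of the bars amounts to the classical parallel redrawing trick \cite{W96}. The
quantity $\lambda_e$ was suggested by the correspondence between mirrors and half-turns in
\cite{CNSW20}. What we have not found in the literature is the construction of the second
stress, and its use to prove Theorem~\ref{theo:circuit} directly. None of the results cited
here is assumed in the proof.

\subsection{Notations and terminology}
Graphs may have multiple edges. The graph $G$ has $n\ge1$ vertices and $m$ edges. A
\emph{subgraph} $G'$ consists of a non-empty set of $m'$ edges and the $n'$ vertices they span.

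We write $\vec p_i=(x_i,y_i)$ and $(x,y)^\perp=(-y,x)$. The reflection in the $y$-axis is
$\sigma(x,y)=(-x,y)$, and it satisfies
\begin{equation}\label{eq:anti}
\sigma(\vec w^\perp)=-(\sigma\vec w)^\perp \qquad\text{for all $\vec w\in\R^2$}.
\end{equation}
After applying an isometry, any realization has $\Phi=\sigma$. Its points then form an
element of the $2n$-dimensional space of \emph{symmetric} vectors
\[
S(G)=\{\vec p\in(\R^2)^{V(\tilde G)} : \vec p_{\bar i}=\sigma\vec p_i\text{ for all $i$}\}.
\]
Velocities $\vec v$ are taken from the same space. An \emph{infinitesimal isometry} on a set
of vertices is an assignment $\vec v_i=\theta\,\vec p_i^\perp+\vec t$, where $\theta\in\R$
and $\vec t\in\R^2$ do not depend on $i$.

\section{Reflection-Laman graphs}\label{sec:graphs}
This section recalls the counts and interprets them as dimensions.

\subsection{The map $\rho$}
For a cycle of $G$, let $\rho$ be the sum of its colors in $\Z/2\Z$. A subgraph has
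\emph{trivial $\rho$-image} if $\rho$ vanishes on all of its cycles. A lifted walk passes
between representatives and non-representatives exactly at the edges of color $1$. Hence a
connected subgraph with non-trivial $\rho$-image has a connected lift, while one with trivial
$\rho$-image lifts to two components, which the action exchanges.

\subsection{The counts}
Given a subgraph $G'$, let $c'$ and $c'_0$ count its connected components with non-trivial
and trivial $\rho$-image, respectively. Following \cite{MT12}, we call $(G,\bgamma)$
\emph{reflection-Laman} if $m=2n-1$ and every subgraph satisfies
\begin{equation}\label{eq:count}
m'\le 2n'-c'-3c'_0 .
\end{equation}
A self-loop of color $0$ violates \eqref{eq:count}. It also imposes no constraint on the
points, so it rules out minimal rigidity. Theorem~\ref{theo:main} thus holds when such a loop
is present, and from now on we assume there is none. Equivalently, $\tilde G$ has no
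self-loops. Self-loops of color $1$ in $G$ are allowed.

\subsection{Componentwise isometries}
Fix $\vec p\in S(G)$. Let $T(G')$ be the space of those $\vec v\in S(G')$ that are
infinitesimal isometries on each connected component of $\tilde G'$.
\begin{lemma}\label{lemma:dim}
If the points $\vec p_i$ are distinct, then $\dim T(G')=c'+3c'_0$.
\end{lemma}
\begin{proof}
Both sides are additive over the components of $G'$, so assume that $G'$ is connected. Let
$K$ be a component of $\tilde G'$. It contains two distinct points, so an infinitesimal
isometry on $K$ determines its parameters $(\theta,\vec t)$. By \eqref{eq:anti}, symmetry of
$\vec v$ says exactly that the parameters on $\bar K$ are $(-\theta,\sigma\vec t)$. If the
$\rho$-image is trivial, then $\bar K\ne K$, and all three parameters are free. Otherwise
$\bar K=K$, and the condition is that $\theta=0$ and $\vec t$ is vertical, which leaves one.
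\end{proof}

\section{Stresses and circuits}\label{sec:stress}
In this section we prove Theorem~\ref{theo:circuit}.

\subsection{The rigidity matrix}
For $\vec p\in S(G)$, define the linear map $R(\vec p):S(G)\to\R^{E(G)}$ by
\[
(R(\vec p)\vec v)_e=\iprod{\vec p_i-\vec p_j}{\vec v_i-\vec v_j},
\]
where $ij$ is either lift of $e$; both give the same value. Using the coordinates of the
representatives, we view $R(\vec p)$ as an $m\times 2n$ matrix. It depends linearly on
$\vec p$, and $R(\vec p)\vec v=R(\vec v)\vec p$. A \emph{symmetric infinitesimal motion} is
an element of its kernel, and a \emph{stress} of $\vec p$ is an $\omega\in\R^{E(G)}$ with
$\omega^{T}R(\vec p)=0$.

We identify $\R^{E(G)}$ with the functions on $E(\tilde G)$ that satisfy
$\omega_{\bar e}=\omega_e$. Such a function is a stress of $\vec p$ if and only if
\begin{equation}\label{eq:equil}
\sum_{e=ij}\omega_e(\vec p_i-\vec p_j)=0\qquad\text{for every vertex $i$ of $\tilde G$},
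\end{equation}
where the sum runs over the edges of $\tilde G$ at $i$. Indeed, the left-hand sides
$\vec F_i$ form an element $\vec F\in S(G)$, and
$2\,\omega^TR(\vec p)\vec v=\sum_i\iprod{\vec F_i}{\vec v_i}$. This vanishes for all
$\vec v\in S(G)$ exactly when $\vec F=0$, as we see by taking $\vec v=\vec F$.

\subsection{Genericity}\label{sec:generic}
We call $\vec p\in S(G)$ \emph{generic} if:
\begin{itemize}
\item The $2n$ points $\vec p_i$ are distinct. In particular $\vec p_i\ne\vec p_{\bar i}$,
so $x_i\neq0$ for all $i$.
\item Every set of rows of $R(\vec p)$ has the largest rank that it attains anywhere on $S(G)$.
\end{itemize}
The non-generic $\vec p$ form a finite union of proper algebraic subsets of $S(G)$, defined
over $\mathbb Q$. A generic $\vec p$ remains generic when edges are deleted or when it is
restricted to a subgraph.

\subsection{Motions inherit stresses}
The next lemma is the only place in this section where maximality of the rank is needed.
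\begin{lemma}\label{lemma:inherit}
Let $\vec p$ be generic and let $R(\vec p)\vec v=0$. Then every stress $\omega$ of $\vec p$
is a stress of $\vec v$.
\end{lemma}
\begin{proof}
Let $r=\rank R(\vec p)$. Take any $\vec q\in S(G)$ and set
$\vec w=R(\vec v)\vec q=R(\vec q)\vec v$. Since $R(\vec p+s\vec q)\vec v=s\vec w$, the vector
$\vec w$ is in the column space of $R(\vec p+s\vec q)$ for all real $s\neq0$. By maximality
of $r$, the augmented matrix
\[
\bigl[\,R(\vec p+s\vec q)\;\big|\;\vec w\,\bigr]
\]
has rank at most $r$ for $s\ne0$. By continuity of minors, the same holds at $s=0$. So
$\vec w$ is in the column space of $R(\vec p)$, and $\omega^TR(\vec v)\vec q=\omega^T\vec w=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:circuit}}
We may assume that $G'=G$. As the rows of $R(\vec p)$ are minimally dependent, the stresses
of $\vec p$ are the multiples of a single stress $\omega$, which has no zero entry. Let
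$\vec v$ be a symmetric infinitesimal motion, and write $\vec v_i=(a_i,b_i)$.

\paragraph{Angular velocities}
For each edge $e=ij$ of $\tilde G$, the vector $\vec v_i-\vec v_j$ is orthogonal to
$\vec p_i-\vec p_j\neq0$. So there is a unique number $\theta_e$ with
\begin{equation}\label{eq:theta}
\vec v_i-\vec v_j=\theta_e(\vec p_i-\vec p_j)^\perp .
\end{equation}
Applying $\sigma$ and using \eqref{eq:anti} gives $\theta_{\bar e}=-\theta_e$. By
Lemma~\ref{lemma:inherit}, equation \eqref{eq:equil} holds with $\vec v$ in place of $\vec p$.
Substituting \eqref{eq:theta} and undoing the quarter turn, we get
\begin{equation}\label{eq:twisted}
\sum_{e=ij}\theta_e\omega_e(\vec p_i-\vec p_j)=0\qquad\text{for every vertex $i$ of $\tilde G$}.
\end{equation}

\paragraph{A second stress}
The second coordinate of \eqref{eq:theta} reads $b_i-b_j=\theta_e(x_i-x_j)$. We may therefore
define
\begin{equation}\label{eq:lambda}
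\lambda_e=b_i-\theta_ex_i=b_j-\theta_ex_j .
\end{equation}
Passing from $e$ to $\bar e$ preserves $b_i$ and changes the signs of both $\theta_e$ and
$x_i$, so $\lambda_{\bar e}=\lambda_e$. At every vertex $i$, equations \eqref{eq:equil} and
\eqref{eq:twisted} give
\[
\sum_{e=ij}\lambda_e\omega_e(\vec p_i-\vec p_j)
=b_i\sum_{e=ij}\omega_e(\vec p_i-\vec p_j)
-x_i\sum_{e=ij}\theta_e\omega_e(\vec p_i-\vec p_j)=0 .
\]
Thus $(\lambda_e\omega_e)$ is a stress of $\vec p$.

\paragraph{Each component moves rigidly}
This stress is a multiple of $\omega$, and no $\omega_e$ is zero, so all the $\lambda_e$ have
one value $\lambda$. Since $x_i\ne0$, equation \eqref{eq:lambda} shows that every edge $e$ at
the vertex $i$ has
\[
\theta_e=(b_i-\lambda)/x_i .
\]
Edges with a common vertex therefore have the same angular velocity, and $\theta_e$ takes a
single value $\theta$ on each connected component of $\tilde G$. By \eqref{eq:theta}, the
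vector $\vec v_i-\theta\,\vec p_i^\perp$ is then constant on that component. \eop

\section{Infinitesimal rigidity of reflection frameworks}
It remains to relate rigidity to the rank of $R(\vec p)$, and to count.

\subsection{Rigidity and rank}
We include the standard argument (cf.\ \cite{AR78}) for completeness.
\begin{prop}\label{prop:ar}
A generic $\vec p\in S(G)$ is rigid if and only if $\rank R(\vec p)=2n-1$.
\end{prop}
\begin{proof}
Let $f:S(G)\to\R^{E(G)}$ give the squared edge lengths, and let $X=f^{-1}(f(\vec p))$.
Normalizing $\Phi=\sigma$ identifies the configuration space with $X/N$, where $N$ is the
group of isometries commuting with $\sigma$. These are the maps
$(x,y)\mapsto(\pm x,\pm y+s)$.

The differential of $f$ is $2R$. Its rank $r$ at $\vec p$ is maximal, and hence constant near
$\vec p$. By the constant rank theorem, $X$ is a manifold of dimension $2n-r$ near $\vec p$.
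The orbit $N\vec p\subseteq X$ is a union of at most four parallel lines in $S(G)$, so near
$\vec p$ it is a single line. Rigidity means that this orbit contains a neighborhood of
$\vec p$ in $X$, which happens exactly when $2n-r=1$.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main}}
Let $\vec p$ be generic. Apply Proposition~\ref{prop:ar} to $G$ and to each graph obtained by
deleting one edge. It shows that $\vec p$ is minimally rigid if and only if $R(\vec p)$ has
rank $2n-1$ and deleting any row lowers the rank. This says that $m=2n-1$ and the rows are
independent. So it suffices to prove that the rows are independent if and only if every
subgraph satisfies \eqref{eq:count}.

For a subgraph $G'$, let $R'$ be its $m'\times2n'$ rigidity matrix. Up to zero columns, it
consists of the rows of $R(\vec p)$ indexed by the edges of $G'$. Infinitesimal isometries
preserve lengths to first order, so $T(G')\subseteq\ker R'$.

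\paragraph{The Maxwell direction}
Suppose the rows are independent. By Lemma~\ref{lemma:dim}, every subgraph $G'$ has
\[
m'=\rank R'\le 2n'-\dim T(G')=2n'-c'-3c'_0 .
\]

\paragraph{The Laman direction}
Suppose the rows are dependent. Then $G$ contains a circuit $G'$, and
Theorem~\ref{theo:circuit} gives $\ker R'=T(G')$. By Lemma~\ref{lemma:dim},
\[
m'-1=\rank R'=2n'-c'-3c'_0 ,
\]
so $G'$ violates \eqref{eq:count}. \eop

\subsection{Remarks}
For frameworks without symmetry, the argument of Section~\ref{sec:stress} can stop at
\eqref{eq:twisted}. That equation says that $(\theta_e\omega_e)$ is a stress, so $\theta_e$
is constant on a circuit. Generic circuits are therefore infinitesimally rigid and have
$2n'-2$ edges, which is the hard direction of the theorem of Pollaczek-Geiringer and Laman.
Under a reflection, $(\theta_e\omega_e)$ is antisymmetric, and so is not a dependency among
the rows of $R(\vec p)$. This is the same change of sign that obstructs the parallel
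redrawing trick in \cite{MT12}. Replacing $\theta_e$ by $\lambda_e$ restores the symmetry.

\begin{thebibliography}{99}\small

\bibitem{ADT25} D.~Antolini, S.~Dewar and S.~Tanigawa.
Dilworth truncations and Hadamard products of linear spaces. arXiv:2508.04798, 2025.

\bibitem{AR78} L.~Asimow and B.~Roth.
The rigidity of graphs. \emph{Trans. Amer. Math. Soc.} 245:279--289, 1978.

\bibitem{B22} D.~I. Bernstein.
Generic symmetry-forced infinitesimal rigidity: translations and rotations.
\emph{SIAM J. Appl. Algebra Geom.} 6, 2022.

\bibitem{CNSW20} K.~Clinch, A.~Nixon, B.~Schulze and W.~Whiteley.
Pairing symmetries for Euclidean and spherical frameworks.
\emph{Discrete Comput. Geom.} 64, 2020. arXiv:1906.00578.

\bibitem{C05} R.~Connelly.
Generic global rigidity. \emph{Discrete Comput. Geom.} 33:549--563, 2005.

\bibitem{G23} D.~Garamv\"olgyi.
Stress-linked pairs of vertices and the generic stress matroid. arXiv:2308.16851, 2023.

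\bibitem{GHT10} S.~J. Gortler, A.~D. Healy and D.~P. Thurston.
Characterizing generic global rigidity. \emph{Amer. J. Math.} 132:897--939, 2010.

\bibitem{JKT16} T.~Jord\'an, V.~E. Kaszanitzky and S.~Tanigawa.
Gain-sparsity and symmetry-forced rigidity in the plane.
\emph{Discrete Comput. Geom.} 55:314--372, 2016.

\bibitem{L70} G.~Laman.
On graphs and rigidity of plane skeletal structures. \emph{J. Engrg. Math.} 4:331--340, 1970.

\bibitem{LY82} L.~Lov\'asz and Y.~Yemini.
On generic rigidity in the plane. \emph{SIAM J. Algebraic Discrete Methods} 3:91--98, 1982.

\bibitem{MT12} J.~Malestein and L.~Theran.
Generic rigidity of reflection frameworks. arXiv:1203.2276, 2012.

\bibitem{MT15} J.~Malestein and L.~Theran.
Frameworks with forced symmetry I: reflections and rotations.
\emph{Discrete Comput. Geom.} 54, 2015. arXiv:1304.0398.

\bibitem{PG27} H.~Pollaczek-Geiringer.
\"Uber die Gliederung ebener Fachwerke. \emph{Z. Angew. Math. Mech.} 7:58--72, 1927.

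\bibitem{SW11} B.~Schulze and W.~Whiteley.
The orbit rigidity matrix of a symmetric framework.
\emph{Discrete Comput. Geom.} 46, 2011. arXiv:1006.0788.

\bibitem{T15} S.~Tanigawa.
Matroids of gain graphs in applied discrete geometry.
\emph{Trans. Amer. Math. Soc.} 367, 2015. arXiv:1207.3601.

\bibitem{W96} W.~Whiteley.
Some matroids from discrete applied geometry.
In \emph{Matroid Theory}, Contemp. Math. 197, pages 171--311. Amer. Math. Soc., 1996.

\end{thebibliography}
\end{document}
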